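\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,indentfirst,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\ex}{ex}
\newcommand{\T}{\mathrm{T}}

\title{Separating edges by almost optimally few subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every connected graph $H$, the edges of any $n$-vertex graph can be strongly separated by at most $\ex(n,\T H)+10^4n$ subdivisions of $H$ and single edges, where the extremal number $\ex(n,\T H)$ of $H$-subdivisions is a trivial lower bound in the worst case. This improves the bound $O(|H|^2n)$ of Kontogeorgiou, Pavez-Sign\'e, Stein, Taruni and Trujillo-Negrete, and identifies the best constant in a conjecture of Botler and Naia up to an absolute additive error.
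\end{abstract}

\section{Introduction}

A family $\mathcal F$ of subgraphs of a graph $G$ \emph{isolates} an edge $e$ if $e$ lies in some member of $\mathcal F$ and the members containing $e$ have no other edge in common. We call $\mathcal F$ a \emph{separating system} of $G$ if it isolates every edge. Unless $G$ has exactly one edge, this is the usual notion of \emph{strong separation}: for each ordered pair $(e,f)$ of distinct edges, some member of $\mathcal F$ contains $e$ and misses $f$.

Separation problems go back to R\'enyi~\cite{Renyi}, and for graphs the most studied systems are those made of paths. Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan~\cite{FKKLN} (for a weaker notion of separation) and Balogh, Csaba, Martin and Pluh\'ar~\cite{BCMP} conjectured that $O(n)$ paths suffice for every $n$-vertex graph. After Letzter~\cite{Letzter} obtained the bound $O(n\log^\star n)$, Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS} proved this with $19n$ paths. The constant has since been lowered to $10$ by Liu, Xu and Yang~\cite{LXY} and to $7.75$ by Cranston, Noyman and Yu~\cite{CNY}.

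Paths are the subdivisions of $K_2$, and the same problem can be posed for any graph $H$ with at least one edge. A \emph{subdivision} of $H$ arises by turning the edges of $H$ into internally disjoint paths, its \emph{branch paths}, and we write $\T H$ for the class of all subdivisions of $H$. For a class $\Sigma$ of graphs, let $\sep(G,\Sigma)$ be the least size of a separating system of $G$ made of single edges and members of $\Sigma$, and let $\sep(n,\Sigma)$ be its maximum over all $n$-vertex graphs $G$. Set
\[
c(H):=\sup_{n\ge1}\frac{\sep(n,\T H)}{n}.
\]
Botler and Naia~\cite{BN} showed that $c(K_3)\le 41$ and $c(K_4)\le 82$, and conjectured that $c(H)$ is always finite. (The analogous statement for covering is due to J{\o}rgensen and Pyber~\cite{JP}.) Their conjecture was proved by Kontogeorgiou, Pavez-Sign\'e, Stein, Taruni and Trujillo-Negrete, whose bound is, to our knowledge, the best available for general $H$.

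\begin{theorem}[\cite{KPSTT}]\label{thm:old}
There is an absolute constant $C$ such that $c(H)\le C|H|^2$ for all $H$.
\end{theorem}

There is an obvious lower bound. Call a graph \emph{$\Sigma$-free} if it contains no member of $\Sigma$ as a subgraph, and let $\ex(n,\Sigma)$ be the largest number of edges of a $\Sigma$-free graph on $n$ vertices. In such a graph only single edges are available, so
\begin{equation}\label{eq:lower}
\sep(n,\Sigma)\ge \ex(n,\Sigma)\qquad\text{and}\qquad c(H)\ge \rho(H):=\sup_{n\ge 1}\frac{\ex(n,\T H)}{n}.
\end{equation}
Our main result is that this lower bound is correct up to an error that does not depend on $H$.

\begin{theorem}\label{thm:main}
Every graph $H$ without isolated vertices satisfies
\[
\rho(H)\le c(H)\le \rho(H)+10^4.
\]
If $H$ is moreover connected, then for every $n$,
\[
\ex(n,\T H)\le \sep(n,\T H)\le \ex(n,\T H)+10^4n.
\]
\end{theorem}

Every estimate for the density that forces an $H$-subdivision thus carries over to separation. Results of Bollob\'as and Thomason~\cite{BT} and Mader~\cite{Mader} give $\rho(H)\le 50e(H)$ (see~\cite[Section~1.1]{KLTWYY}), so the factor $|H|^2$ in Theorem~\ref{thm:old} can be replaced by $e(H)$. For many graphs one even has $\rho(H)=o(e(H))$~\cite{KLTWYY}. If $H$ is a path or a cycle with $k$ edges, then the Erd\H{o}s--Gallai theorems~\cite{EG} yield $c(H)=k/2+O(1)$, in place of $O(k^2)$. For cliques the order $t^2$ is correct, and the bounds of {\L}uczak and of K\"uhn and Osthus (see~\cite{KO}) now give $(9/128-o(1))t^2\le c(K_t)\le(5/23+o(1))t^2$. We have not optimised the number $10^4$, and for $K_2$, $K_3$ and $K_4$ the constants quoted earlier remain better than ours.

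We derive Theorem~\ref{thm:main} from a statement about arbitrary classes and individual host graphs. Let $\Sigma^+$ consist of the graphs obtained from a member of $\Sigma$ by subdividing \emph{one} edge any number of times, possibly zero. Let $\ex(G,\Sigma)$ be the largest number of edges of a $\Sigma$-free subgraph of $G$, and let $\ex^*(G,\Sigma)$ be the largest number of edges of a subgraph of $G$ whose components are all $\Sigma$-free. Then $\ex(G,\Sigma)\le\ex^*(G,\Sigma)$, with equality if the members of $\Sigma$ are connected.

\begin{theorem}\label{thm:general}
Let $\Sigma$ be a class of non-empty graphs without isolated vertices. Then every $n$-vertex graph $G$ satisfies $\sep(G,\Sigma^+)\le \ex^*(G,\Sigma)+10^4n$.
\end{theorem}

We take the outline of the proof from~\cite{KPSTT}: reduce to graphs of constant connectivity, separate edges by cycles, and divert one branch path of a subdivision through each cycle. In~\cite{KPSTT} the diversion uses a subdivision of $K_{4|H|+8}$, which is the source of the factor $|H|^2$. Our task is to carry it out in graphs that have barely enough edges to contain a subdivision of $H$ itself.

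The proofs occupy Section~\ref{sec:proofs}. In Section~\ref{sec:other} we apply Theorem~\ref{thm:general} to further classes, deal with isolated vertices, and show that a linear error term is needed.

\section{Proofs}\label{sec:proofs}

All graphs are finite and simple, and $|G|$ and $e(G)$ denote the numbers of vertices and edges of $G$. A subgraph \emph{touches} an edge if it contains at least one of its ends. Throughout this section we fix a class $\Sigma$ as in Theorem~\ref{thm:general}, and we write $\sep(G)$, $\ex(G)$ and $\ex^*(G)$ for $\sep(G,\Sigma^+)$, $\ex(G,\Sigma)$ and $\ex^*(G,\Sigma)$.

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}

An edge isolated by a family is also isolated by every larger family. Hence any two graphs $G_1$ and $G_2$ satisfy
\begin{equation}\label{eq:sub}
\sep(G_1\cup G_2)\le\sep(G_1)+\sep(G_2).
\end{equation}
On the other hand, if $G_1$ and $G_2$ are vertex-disjoint subgraphs of $G$, then
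\begin{equation}\label{eq:super}
\ex^*(G_1)+\ex^*(G_2)\le \ex^*(G).
\end{equation}
These two inequalities reduce Theorem~\ref{thm:general} to the following case, which we prove in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:connected}
Every $12$-connected graph $G$ on $n$ vertices satisfies $\sep(G)\le\ex(G)+9200n$.
\end{lemma}

In the reduction we carry a bounded set of boundary vertices through an induction, a standard device from the construction of tree decompositions.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $n\le 11$, single edges suffice. For $n\ge 12$, we prove by induction on $n$ that
\begin{equation}\label{eq:ind}
\sep(G)\le \ex^*(G-X)+10^4(n-11)\qquad\text{for all $X\subseteq V(G)$ with $|X|\le 22$.}
\end{equation}
The theorem follows by taking $X=\emptyset$.

If $n\le 200$, then $\sep(G)\le e(G)\le 100n\le 1200(n-11)$. So let $n>200$. If $G$ is $12$-connected, then Lemma~\ref{lem:connected} gives
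\[
\sep(G)\le \ex(G-X)+22n+9200n\le \ex^*(G-X)+10^4(n-11).
\]

Otherwise some two vertices are separated by a set of at most $11$ other vertices, and we may enlarge this set to a set $Z$ of exactly $11$ other vertices. Thus $G=G_1\cup G_2$, where $G_i=G[V_i]$, $V_1\cap V_2=Z$ and $12\le|V_i|<n$. By symmetry, assume that $|X\cap(V_2\setminus Z)|\le 11$. Put
\[
X_1:=X\cap V_1\qquad\text{and}\qquad X_2:=(X\cap V_2)\cup Z.
\]
Both sets have size at most $22$, and $G_1-X_1$ and $G_2-X_2$ are vertex-disjoint subgraphs of $G-X$. Also, $(|V_1|-11)+(|V_2|-11)=n-11$. By \eqref{eq:sub}, the induction hypothesis and \eqref{eq:super},
\[
\sep(G)\le \ex^*(G_1-X_1)+\ex^*(G_2-X_2)+10^4(n-11)\le \ex^*(G-X)+10^4(n-11),
\]
which is \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are \eqref{eq:lower}. For the upper bounds, apply Theorem~\ref{thm:general} with $\Sigma=\T H$, so that $\Sigma^+=\T H$. Summing over components shows that $\ex^*(G,\T H)\le\rho(H)n$ for every $n$-vertex graph $G$. If $H$ is connected, then $\ex^*(G,\T H)=\ex(G,\T H)\le\ex(n,\T H)$.
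\end{proof}

\subsection{Proof of Lemma~\ref{lem:connected}}\label{sec:lemma}

Consider the surplus $\tau=e(G)-\ex(G)$. It is enough to isolate $\tau$ edges with $O(n)$ subgraphs, as the rest can be taken one by one. At the same time, any subgraph that misses fewer than $\tau$ edges of $G$ contains a member of $\Sigma$. So the more edges we have to isolate, the more we can afford to delete when looking for a member of $\Sigma$. We rely on three known results.

\begin{theorem}[Botler and Naia~\cite{BN}]\label{thm:BN}
Each $n$-vertex graph has a separating system made of at most $41n$ cycles and single edges.
\end{theorem}

\begin{theorem}[Mader~\cite{Mader}; see {\cite[Theorem 1.4.3]{Diestel}}]\label{thm:Mader}
For positive integers $k$ and $n$, each $n$-vertex graph with at least $2kn$ edges has a $(k+1)$-connected subgraph.
\end{theorem}

\begin{theorem}[Jord\'an~\cite{Jordan}]\label{thm:Jordan}
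Each $6k$-connected graph has $k$ edge-disjoint $2$-connected spanning subgraphs.
\end{theorem}

We begin with the diversion through a given cycle.

\begin{definition}
For a cycle $C$, a \emph{$C$-pair} consists of two graphs $F,F'\in\Sigma^+$ such that $E(C)\subseteq E(F)\cup E(F')$ and $E(F)\setminus E(C)=E(F')\setminus E(C)$.
\end{definition}

The next lemma says that, once $4n$ suitable edges are set aside, any remaining member of $\Sigma$ that avoids $C$ can be diverted through $C$. The choice of these edges is inspired by the sparse connectivity certificates of Nagamochi and Ibaraki~\cite{NI}.

\begin{lemma}\label{lem:divert}
Let $C$ be a cycle in a $2$-connected graph $W$ on $n$ vertices. There is a set $B$ of at most $4n$ edges such that, if $W-B-V(C)$ contains a member of $\Sigma$, then $W$ contains a $C$-pair.
\end{lemma}

\begin{proof}
Set $T_0:=V(C)$. As long as $T_i\ne V(W)$, let $P_i$ be a shortest path among those with two distinct ends in $T_i$ and a non-empty interior disjoint from $T_i$. Such a path exists since $W$ is $2$-connected. Let $X_i$ be the interior of $P_i$, let $a_i$ be one of its ends, and set $T_{i+1}:=T_i\cup X_i$. By induction, each $W[T_i]$ is $2$-connected.

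Every vertex $w\notin T_i$ has at most three neighbours in $X_i$. Indeed, $X_i$ induces a path by the minimality of $P_i$, which settles the case $w\in X_i$. If $w\notin T_{i+1}$ had four neighbours in $X_i$, then two of them would be at distance at least three along $P_i$, and we could shorten $P_i$ by passing through $w$.

Order $V(W)$ by listing $T_0,X_0,X_1,\ldots$ in turn, where $X_i$ is listed along $P_i$ starting next to $a_i$. For each vertex $w$, put into $B$ the edges from $w$ to its four earliest neighbours, or to all its neighbours if it has fewer than four. Then $|B|\le 4n$.

Suppose that $S\subseteq W-B-V(C)$ is a member of $\Sigma$. Let $u$ be the earliest vertex of $S$, say $u\in X_i$, so that $S$ is disjoint from $T_i$. As $S$ has no isolated vertices, it has an edge $uw$. Since $uw\notin B$, the vertex $w$ has four neighbours earlier than $u$. At most two of these lie in $X_i$, because $u$ is a further neighbour of $w$ in $X_i$. Hence at least two lie in $T_i$, and $w$ has a neighbour $b\in T_i\setminus\{a_i\}$.

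By Menger's theorem, $W[T_i]$ contains two disjoint, possibly trivial, paths from $\{a_i,b\}$ to $V(C)$, each meeting $C$ only in its last vertex. Extend the one starting at $a_i$ along $P_i$ to $u$, and extend the other by the edge $bw$. We obtain disjoint paths from $u$ and $w$ to distinct vertices $x$ and $y$ of $C$. Apart from $u$ and $w$, all their vertices are earlier than $u$ and so lie outside $S$. Adding either of the two arcs of $C$ between $x$ and $y$ gives a $u,w$-path that is internally disjoint from $S$. Replacing the edge $uw$ of $S$ by each of these two paths produces a $C$-pair.
\end{proof}

To use Lemma~\ref{lem:divert}, we need cycles whose deletion does not use up the surplus. When the surplus is small, we build them from two families of paths, any two paths from different families sharing at most one edge. Such pairs of families are a common tool in path separation (see e.g.~\cite{BBDNS,Letzter}).

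\begin{lemma}\label{lem:cycles}
Let $G$ be an $n$-vertex graph, let $\tau$ be an integer with $100n\le\tau\le e(G)$, and let $I\subseteq E(G)$ satisfy $|I|\ge 2\tau$ or $I=E(G)$. Then there is a family of at most $656n$ cycles and single edges of $G$ that isolates at least $\tau$ edges of $I$, and in which every cycle touches at most $\tau/2$ edges of $G$.
\end{lemma}

\begin{proof}
Suppose first that $|I|<2\tau$. Then $I=E(G)$, and the degrees of $G$ sum to less than $4\tau$. Distribute the vertices one at a time into parts, opening a new part whenever the degree sum of the current one would exceed $\tau/4$. Every part except the last has degree sum greater than $\tau/4-n\ge 0.24\tau$, so there are at most $17$ parts. Call them $V_1,\ldots,V_{17}$, allowing empty ones, and apply Theorem~\ref{thm:BN} to $G[V_i\cup V_j]$ for all $i<j$. Altogether we obtain at most $41\cdot 16n=656n$ cycles and edges. They isolate all $e(G)\ge\tau$ edges of $G$, and each of the cycles touches at most $\tau/2$ edges.

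Now suppose that $|I|\ge 2\tau$. Passing to a subset, we may assume that $|I|=2\tau$. Let $\ell:=\lfloor\tau/(8n)\rfloor$, so that $\ell\ge 12$ and $\ell\ge\tau/(10n)$. Call a path \emph{good} if it has exactly $\ell$ edges and lies in an $(\ell+1)$-connected subgraph of $G$. We choose two families of good paths.
\begin{itemize}
\item Let $\mathcal Q$ be a maximal family of edge-disjoint good paths with all their edges in $I$, and let $I'$ be the set of edges it covers. Every $(\ell+1)$-connected graph contains a path with $\ell$ edges, so $|I\setminus I'|<2\ell n$ by Theorem~\ref{thm:Mader}.
\item Let $\mathcal Q'$ be a maximal family of edge-disjoint good paths with all their edges in $I'$, each sharing at most one edge with each member of $\mathcal Q$. Let $J$ be the set of edges it covers.
\end{itemize}
We claim that $|I'\setminus J|<6\ell n$. If not, then Theorem~\ref{thm:Mader} gives a $(3\ell+1)$-connected graph with all its edges in $I'\setminus J$, in which we grow a path greedily. When the path has $j<\ell$ edges, at most $j$ edges at its last vertex lead back to the path, and at most $2j$ belong to members of $\mathcal Q$ from which we have already taken an edge. So we can continue with an edge of neither kind. After $\ell$ steps we have a path that could be added to $\mathcal Q'$, a contradiction. It follows that
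\[
|J|\ge 2\tau-8\ell n\ge\tau\qquad\text{and}\qquad |\mathcal Q|+|\mathcal Q'|\le 4\tau/\ell\le 40n.
\]
Moreover, $\mathcal Q\cup\mathcal Q'$ isolates every edge of $J$. It therefore suffices to find, for each good path $Q$, two cycles whose common edges are exactly those of $Q$ and which touch at most $\tau/2$ edges each. This will give a suitable family of at most $80n$ cycles.

Let $a$ and $b$ be the ends of $Q$, and obtain $G'$ from $G$ by deleting the $\ell-1$ internal vertices of $Q$. As $Q$ is good, $a$ and $b$ lie in a $2$-connected subgraph of $G'$, so $G'$ has two edge-disjoint $a,b$-paths $R$ and $R'$. Let $P$ be a shortest $a,b$-path in $G'-E(R')$, and then let $P'$ be a shortest $a,b$-path in $G'-E(P)$. These exist because $R$ and $R'$, respectively, are candidates. The common edges of the cycles $Q\cup P$ and $Q\cup P'$ are exactly those of $Q$.

A shortest path between two vertices is induced, and every other vertex has at most three neighbours on it. So in a graph with at most $n$ vertices it touches at most $3n$ edges. Since $R'$ and $P$ have fewer than $n$ edges, each of $P$ and $P'$ touches at most $4n$ edges of $G'$. Hence each of the two cycles touches at most $(\ell-1)n+4n\le\tau/8+3n\le\tau/2$ edges of $G$.
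\end{proof}

One difficulty remains. An edge of a cycle $C$ must also be separated from the edges that a $C$-pair uses outside $C$. There may be far more than $\tau$ of these, too many to avoid by a bounded number of deletions. We get around this by first confining the problem to a suitable set $I$ of edges.

\begin{proof}[Proof of Lemma~\ref{lem:connected}]
Let $\tau:=e(G)-\ex(G)$. If $\tau<100n$, then single edges suffice, so assume that $\tau\ge 100n$. Call a cycle \emph{light} if it touches at most $\tau/2$ edges of $G$. By Theorem~\ref{thm:Jordan}, we can colour $E(G)$ red and blue so that each colour forms a $2$-connected spanning subgraph. We first note the following.
\begin{itemize}
\item[(A)] If $C$ is a light cycle and $Y\subseteq E(G)\setminus E(C)$ is a monochromatic set of size at most $0.45\tau$, then $G-Y$ contains a $C$-pair.
\end{itemize}
Indeed, $W:=G-Y$ is $2$-connected and contains $C$. Let $B$ be the set given by Lemma~\ref{lem:divert}. The graph $W-B-V(C)$ misses at most $0.45\tau+4n+\tau/2<\tau$ edges of $G$. It thus has more than $\ex(G)$ edges and contains a member of $\Sigma$, which proves (A).

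We next construct a set $I$ of edges and a family $\mathcal F_0$, starting from $I=E(G)$ and $\mathcal F_0=\emptyset$. As long as $G$ has a subgraph $F\in\Sigma^+$ with $|I\setminus E(F)|\ge n$ and $|I\cap E(F)|\ge 2\tau$, add $F$ to $\mathcal F_0$ and replace $I$ by $I\cap E(F)$. Each step removes at least $n$ edges from $I$, so the process stops with $|\mathcal F_0|\le e(G)/n\le n/2$. At that point $|I|\ge 2\tau$ or $I=E(G)$, and the following hold.
\begin{itemize}
\item[(B)] $I$ is the set of edges of $G$ that lie in every member of $\mathcal F_0$.
\item[(C)] Every subgraph $F\in\Sigma^+$ of $G$ that misses at least $n$ edges of $I$ has fewer than $2\tau$ edges in $I$.
\end{itemize}

For each light cycle $C$ we now define a family $\mathcal F_C$ of at most seven $C$-pairs. As $|I\setminus E(C)|\ge\tau-n\ge 2n$, there is a monochromatic set $Y_0\subseteq I\setminus E(C)$ of size $n$. By (A), there is a $C$-pair $F_0,F_0'$ in $G-Y_0$. By (C), the set
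\[
D:=\big(E(F_0)\cap I\big)\setminus E(C)=\big(E(F_0')\cap I\big)\setminus E(C)
\]
has fewer than $2\tau$ elements. Split the edges of each colour in $D$ into sets of size $\lfloor 0.45\tau\rfloor\ge 0.4\tau$ and at most one smaller set. At most four sets have full size, so this partitions $D$ into monochromatic sets $Y_1,\ldots,Y_r$ with $r\le 6$. For $1\le j\le r$, use (A) to choose a $C$-pair $F_j,F_j'$ in $G-Y_j$. Let $\mathcal F_C:=\{F_j,F_j':0\le j\le r\}$. Then $|\mathcal F_C|\le 14$, and we claim the following.
\begin{itemize}
\item[(D)] For all $e\in E(C)\cap I$ and $f\in E(G)\setminus E(C)$, some member of $\mathcal F_0\cup\mathcal F_C$ contains $e$ and misses $f$.
\end{itemize}
If $f\notin I$, this follows from (B). If $f\in I\setminus D$, then both $F_0$ and $F_0'$ miss $f$. If $f\in Y_j$ with $j\ge1$, then both $F_j$ and $F_j'$ miss $f$. Since one member of each $C$-pair contains $e$, this proves (D).

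Finally, let $\mathcal C$ be the family given by Lemma~\ref{lem:cycles} for $G$, $\tau$ and $I$, and let $J\subseteq I$ be a set of $\tau$ edges that it isolates. Let $\mathcal F$ consist of the members of $\mathcal F_0$, the members of $\mathcal F_C$ for all cycles $C\in\mathcal C$, the single edges in $\mathcal C$, and each edge of $E(G)\setminus J$ on its own.

The edges outside $J$ are clearly isolated by $\mathcal F$. If $e\in J$ and $f$ is any other edge, then some member of $\mathcal C$ contains $e$ and misses $f$. Either this member is the single edge $e$, which belongs to $\mathcal F$, or it is a light cycle and (D) applies. So $\mathcal F$ is a separating system of $G$, and
\[
|\mathcal F|\le \frac n2+14\cdot 656n+e(G)-\tau\le \ex(G)+9200n.\qedhere
\]
\end{proof}

\section{Other classes and sharpness}\label{sec:other}

We close with some further consequences of Theorem~\ref{thm:general} and a few questions that it leaves open.

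\subsection{Classes closed under subdivision}

The authors of~\cite{KPSTT} ask which classes give separating systems of linear size. For classes closed under subdividing edges we have $\Sigma^+=\Sigma$, and Theorem~\ref{thm:general} together with \eqref{eq:lower} gives a quantitative answer.

\begin{corollary}
Let $\Sigma$ be a class of connected graphs, each with at least one edge, that is closed under subdividing edges. Then $\ex(n,\Sigma)\le\sep(n,\Sigma)\le\ex(n,\Sigma)+10^4n$ for every $n$.
\end{corollary}

For example, let $\Sigma$ be the class of connected graphs with a $K_t$-minor. By a theorem of Thomason~\cite{Thomason}, $\sup_n\ex(n,\Sigma)/n=(\alpha+o(1))t\sqrt{\ln t}$, where $\alpha=0.319\ldots$, and so the same formula holds for $\sup_n\sep(n,\Sigma)/n$.

\subsection{Almost balanced subdivisions}

A subdivision is \emph{balanced} if all its branch paths have the same length, and \emph{almost balanced} if this holds with at most one exception. In~\cite{KPSTT}, linear separating systems of almost balanced subdivisions are found in $3$-connected graphs of average degree at least $C|H|^2$, with one common length for the whole system. If the length may vary between members, then no assumption on the host graph is needed.

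\begin{corollary}
There is an absolute constant $C$ such that, for every graph $H$ without isolated vertices, each $n$-vertex graph has a separating system of at most $Ce(H)n$ almost balanced subdivisions of $H$ and single edges.
\end{corollary}

\begin{proof}
Let $\Sigma$ be the class of balanced subdivisions of $H$, so that the members of $\Sigma^+$ are almost balanced. Kim, Liu, Tang, Wang, Yang and Yang~\cite[Theorem 1.1]{KLTWYY} proved that, for an absolute constant $C'$, every graph of average degree at least $C'e(H)$ contains a member of $\Sigma$. Hence $\ex^*(G,\Sigma)\le C'e(H)|G|/2$ for every graph $G$, and Theorem~\ref{thm:general} applies.
\end{proof}

Our method gives no control over the length of the exceptional path.

\begin{question}
Can every $n$-vertex graph be separated by $O_H(n)$ balanced subdivisions of $H$ and single edges?
\end{question}

\subsection{Isolated vertices and disconnected graphs}

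Suppose that $H$ consists of $r$ isolated vertices and a non-empty graph $H'$ without isolated vertices. Then $c(H)\le c(H')+r$. Indeed, an $n$-vertex graph $G$ with $n\le r$ has at most $rn$ edges. If $n>r$, choose a set $Z$ of $r$ vertices, take the at most $rn$ edges with an end in $Z$ one by one, separate $G-Z$ by $H'$-subdivisions and edges, and add $Z$ to each subdivision. Since $K_{|H|-1}$ is $\T H$-free, we have $\rho(H)\ge r/2$, and clearly $\rho(H)\ge\rho(H')$. Therefore
\[
\rho(H)\le c(H)\le \rho(H')+r+10^4\le 3\rho(H)+10^4.
\]
In particular, $c(H)=O(e(H)+|H|)$ for every graph $H$ with at least one edge.

For disconnected $H$, the ratio $\ex(n,\T H)/n$ need not tend to $\rho(H)$, and we do not know whether the second part of Theorem~\ref{thm:main} remains true.

\begin{question}
Is there an absolute constant $C$ such that $\sep(n,\T H)\le\ex(n,\T H)+Cn$ for all $n$ and all graphs $H$ with at least one edge?
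\end{question}

\subsection{The error term}

Neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:general} holds with a constant smaller than $1$ in place of $10^4$.

\begin{proposition}
We have $c(K_3)\ge\rho(K_3)+1$. Moreover, for every graph $H$ of minimum degree at least two, there are arbitrarily large graphs $G$ with $\sep(G,\T H)\ge\ex^*(G,\T H)+(1-o(1))|G|$.
\end{proposition}

\begin{proof}
Let $H$ have minimum degree at least two, and suppose that every edge of $G$ has an end of degree two. An $H$-subdivision that contains one edge at such a vertex also contains the other, so $\sep(G,\T H)=e(G)$. Taking $G=K_{2,n-2}$ gives $c(K_3)\ge 2$, whereas $\rho(K_3)=1$.

For the second statement, obtain $G$ from $K_N$ by subdividing every edge once. Then $|G|=\binom N2+N$ and $\sep(G,\T H)=2\binom N2$. Let $G'$ be a subgraph of $G$ with $\T H$-free components. The edges of $K_N$ that have both halves in $G'$ also form a graph with $\T H$-free components, so there are at most $\rho(H)N$ of them. Hence $\ex^*(G,\T H)\le\binom N2+\rho(H)N$.
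\end{proof}

The graphs in the second construction are sparse, so they say nothing about $c(H)$ when $\rho(H)$ is large.

\begin{question}
Does $c(K_t)-\rho(K_t)$ tend to $0$ as $t\to\infty$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCMP} J.~Balogh, B.~Csaba, R.~R.~Martin and A.~Pluh\'ar, On the path separation number of graphs, \emph{Discrete Appl. Math.} 213 (2016), 26--33.

\bibitem{BT} B.~Bollob\'as and A.~Thomason, Highly linked graphs, \emph{Combinatorica} 16 (1996), 313--320.

\bibitem{BBDNS} M.~Bonamy, F.~Botler, F.~Dross, T.~Naia and J.~Skokan, Separating the edges of a graph by a linear number of paths, \emph{Adv. Comb.} (2023).

\bibitem{BN} F.~Botler and T.~Naia, Separating the edges of a graph by cycles and by subdivisions of $K_4$, arXiv:2407.02102.

\bibitem{CNY} D.~W.~Cranston, J.~Noyman and G.~Yu, Separating path systems of size at most $7.75n$, arXiv:2610.07488.

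\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{EG} P.~Erd\H{o}s and T.~Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{FKKLN} V.~Falgas-Ravry, T.~Kittipassorn, D.~Kor\'andi, S.~Letzter and B.~Narayanan, Separating path systems, \emph{J. Comb.} 5 (2014), 335--354.

\bibitem{Jordan} T.~Jord\'an, On the existence of $k$ edge-disjoint 2-connected spanning subgraphs, \emph{J. Combin. Theory Ser. B} 95 (2005), 257--262.

\bibitem{JP} L.~K.~J{\o}rgensen and L.~Pyber, Covering a graph by topological complete subgraphs, \emph{Graphs Combin.} 6 (1990), 161--171.

\bibitem{KLTWYY} J.~Kim, H.~Liu, Y.~Tang, G.~Wang, D.~Yang and F.~Yang, Extremal density for subdivisions with length or sparsity constraints, arXiv:2401.15403.

\bibitem{KPSTT} G.~Kontogeorgiou, M.~Pavez-Sign\'e, M.~Stein, S~Taruni and A.~Trujillo-Negrete, Separating edges by linearly many subdivisions, arXiv:2506.14011.

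\bibitem{KO} D.~K\"uhn and D.~Osthus, Extremal connectivity for topological cliques in bipartite graphs, \emph{J. Combin. Theory Ser. B} 96 (2006), 73--99.

\bibitem{Letzter} S.~Letzter, Separating path systems of almost linear size, \emph{Trans. Amer. Math. Soc.} 377 (2024); arXiv:2211.07732.

\bibitem{LXY} X.-C.~Liu, B.~Xu and X.~Yang, Strongly separating graph edges with $10n$ paths, arXiv:2609.08994.

\bibitem{Mader} W.~Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

\bibitem{NI} H.~Nagamochi and T.~Ibaraki, A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph, \emph{Algorithmica} 7 (1992), 583--596.

\bibitem{Renyi} A.~R\'enyi, On random generating elements of a finite Boolean algebra, \emph{Acta Sci. Math. (Szeged)} 22 (1961), 75--81.

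\bibitem{Thomason} A.~Thomason, The extremal function for complete minors, \emph{J. Combin. Theory Ser. B} 81 (2001), 318--338.

\end{thebibliography}

\end{document}
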